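\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Hbb}{\mathbb{H}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\m}{^{-1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\newword}[1]{\textsl{#1}}
\newcommand{\ib}{\mathord{\hbox{\ooalign{\textup{?}\cr\hidewidth\textup{!}\hidewidth\cr}}}}
\DeclareMathOperator{\PGL}{PGL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Singularity of reduced random walks]{Singularity of reduced random walks\\
and the interrobang function}
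\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reduced random walk moves among the chambers of a reflection group and never crosses the same wall twice. We prove that, for every Coxeter polytope of finite volume in $\Hbb^{d+1}$ and every choice of positive step probabilities, the limit distribution of the walk is carried by a set of packing dimension less than~$d$. In particular, it is singular.

For the group $\PGL_2\Zbb$ this distribution is described by the interrobang function of Defant and Lee, a relative of the Minkowski question mark function. We prove their conjectures that this function has zero derivative almost everywhere, and that it takes a dyadic value at some irrational point. In fact it has a finite nonzero derivative nowhere, and the number of dyadics of denominator $2^N$ with rational preimage is asymptotic to a constant times $(1.4649\ldots)^N$. We also compute its best H\"older exponent.
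\end{abstract}

\thanks{\emph{2020 Math.~Subj.~Class.}: 60J50; 20F55; 26A30; 11J70.}

\maketitle

\section{Introduction}\label{s:intro}

A reflection group cuts space into chambers, and there are two simple ways of wandering among them. In the ordinary random walk we choose a wall of the present chamber and cross it. In the \newword{reduced} random walk, introduced by Lam~\cite{lam} for affine Weyl groups, we cross the chosen wall only if we have never crossed it before. In hyperbolic space both walks converge to a random point of the sphere at infinity, and one wants to compare the distribution of that point with the Lebesgue measure.

For the ordinary walk this is a much studied question; see~\cite{guivarchlejan} for groups with cusps, \cite{kaimanovichleprince} for the general singularity conjecture, \cite{kosenkotiozzo} for cocompact examples, and~\cite{letacpiccioni} for the appearance of the Minkowski question mark function. These works concern Markov chains that are invariant under the group. The reduced walk is not of this kind, since it remembers its starting chamber.

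The hyperbolic reduced walk was taken up by Defant and Lee~\cite{defantlee}, who proved that it converges for triangle groups. For $\PGL_2\Zbb$ they expressed the limit distribution through the \newword{interrobang function}. This is the continuous function $\ib:[0,1]\to[0,3/8]$ determined by $\ib(0)=0$ and
\begin{equation}\label{e:def}
\ib(x)=
\begin{cases}
4^{-n}\bigl(1-2\,\ib(1/x-n)\bigr),&\text{if $0<x\le1/2$ and $n=\floor{1/x}$};\\[2pt]
\frac38-\frac34\,\ib(1/x-1)-\frac12\,\ib(1-x),&\text{if $1/2<x\le1$}.
\end{cases}
\end{equation}
Like the question mark function~\cite{denjoy}, \cite{salem}, it is strictly increasing and sends rationals to dyadic rationals. Defant and Lee conjectured that the resemblance extends to the derivative, which should vanish almost everywhere~\cite[Conjecture~7.14]{defantlee}. They also conjectured that it breaks down in arithmetic, where some dyadic in $[0,3/8]$ should have an irrational preimage~\cite[Conjecture~7.16]{defantlee}.

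We prove both conjectures, the first one as a special case of a theorem valid in all dimensions. Our results are these.
\begin{itemize}
\item For every Coxeter polytope of finite volume in $\Hbb^{d+1}$, compact or not, and for all positive step probabilities, the limit distribution of the reduced walk is carried by a set of packing dimension less than~$d$ (Theorem~\ref{t:dim}).
\item The function $\ib$ has a finite nonzero derivative at no point, and hence has derivative zero almost everywhere (Theorem~\ref{t:sing}). Its best H\"older exponent is $\log(2\sqrt{13}-6)/(2\log\varphi)=0.1990\ldots$, with $\varphi$ the golden ratio (Theorem~\ref{t:holder}).
\item The numbers $\ib\m(1/4)$ and $\ib\m(1/8)$ are irrational. The dyadics having rational preimage are counted by an explicit rational generating function, and form an exponentially small proportion of all dyadics (Theorem~\ref{t:count}).
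\end{itemize}

The closest earlier singularity results concern ideal polygons. There the group is a free product, and the reduced walk is a nonbacktracking walk on a tree. With equal step probabilities and a unimodular polygon, its distribution function is the Minkowski function that Panti~\cite{panti} proved to be singular; see also~\cite{bocalinden}. That proof uses parabolic fixed points, and the fact that all cylinders of a given level have the same mass. For a general polytope many reduced paths lead to the same chamber, and in the compact case there are no parabolic points.

Our argument is a count of dimensions. If we magnify the limit distribution by elements of the group, we only see measures from a finite-dimensional vector space. If we magnify the Lebesgue measure, we see densities $\abs{y-\eta}^{-2d}$ with infinitely many poles $\eta$, and these are linearly independent. The use of group elements to magnify is familiar from rigidity theory~\cite{tukia}, and the limits we take are akin to the tangent measures of~\cite{preiss}.

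The paper runs as follows. In~\S\ref{s:prel} we define the walk and derive the linear relations satisfied by its limit distribution. In~\S\ref{s:flat} we prove the finite-dimensionality, together with an estimate near the cusps, and deduce that no magnification tends to the Lebesgue measure. In~\S\ref{s:dim} we convert this into a bound on the dimension, by a device of Bourgain~\cite{bourgain}. The last two sections treat the interrobang function: \S\ref{s:ib} describes it by two matrices and settles its regularity, and \S\ref{s:dyadic} determines the denominators of its values.

\section{Notation and preliminaries}\label{s:prel}

Let $d\ge1$, and let $P\subset\Hbb^{d+1}$ be a Coxeter polytope of finite volume. The reflections in its facets form a finite set $S$, which generates a discrete infinite Coxeter group~$W$. The \newword{chambers} are the polytopes $wP$, for $w\in W$, and the \newword{walls} are the mirrors of the reflections in $W$; they form a locally finite family. A \newword{wall of a chamber} is one spanned by a facet of that chamber. We fix a point $o$ in the interior of~$P$.

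We use the following standard facts~\cite{bjornerbrenti}, \cite{ratcliffe}.
\begin{itemize}
\item The length $\ell(w)$ is the number of walls separating $o$ from $wo$. For $s\in S$, precisely one wall separates $wo$ from $wso$.
\item Since $W$ is infinite, for every $w$ there are $s,s'\in S$ such that $\ell(ws)>\ell(w)$ and $\ell(s'w)>\ell(w)$.
\item The pairs of fixed points of the loxodromic elements of $W$ are dense in $S^d\times S^d$, where $S^d=\partial\Hbb^{d+1}$.
\end{itemize}

Unless otherwise stated we work in the Poincar\'e ball, with center $o$. For a wall $H$, let $H^+$ be the closure, in the closed ball, of the halfspace bounded by $H$ and not containing $o$. We call $H$ \newword{$\delta$-small} if $H^+$ has euclidean diameter less than $\delta$, and \newword{$\delta$-large} otherwise. The $\delta$-large walls lie at bounded distance from $o$, so their number $N(\delta)$ is finite. Therefore
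\begin{equation}\label{e:small}
\ell(w)>N(\delta)\quad\text{implies}\quad wo\in H^+\text{ for some $\delta$-small wall $H$}.
\end{equation}

The \newword{Demazure product} is the associative operation $\star$ on $W$ for which $w\star s$ is the longer of $w$ and $ws$, and $s\star w$ is the longer of $w$ and $sw$; see~\cite{knutsonmiller}.

\begin{definition}\label{d:walk}
Let $(p_s)_{s\in S}$ be a probability vector with $p=\min_sp_s>0$, and let $s_1,s_2,\ldots$ be independent letters with this distribution. The \newword{reduced random walk} is the sequence $u_0=1$, $u_n=u_{n-1}\star s_n$.
\end{definition}

Let $H_s$ be the mirror of $s\in S$. The \newword{folding} $\tau_s$ is the continuous selfmap of the closed ball that equals the identity on $H_s^+$, and equals $s$ elsewhere.

\begin{lemma}\label{l:stat}
Almost surely, $u_no$ converges to a point of $S^d$. Let $\nu$ be the distribution of this point, and write $\nu_v=v_*\nu$ for $v\in W$. Let $E\subseteq S^d$ be a nonempty Borel set lying strictly on one side of each wall of $vP$, and let $D$ be the set of those $s\in S$ for which $vH_s$ separates $vo$ from $E$. Then $D\ne S$, and
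\begin{equation}\label{e:rel}
\Bigl(1-\sum_{s\in D}p_s\Bigr)\nu_v(E)=\sum_{s\in D}p_s\,\nu_{vs}(E).
\end{equation}
\end{lemma}
\begin{proof}
At each step the length increases with conditional probability at least $p$, so $\ell(u_n)\to\infty$ almost surely. Once $u_no$ enters a set $H^+$ it never leaves it. By~\eqref{e:small} the sequence $u_no$ is Cauchy in the euclidean metric, and by discreteness its limit is in $S^d$.

We have $\ell(sw)<\ell(w)$ precisely when $wo\in H_s^+$; hence $(s\star w)o=\tau_s(wo)$. Associativity gives $u_no=\tau_{s_1}\bigl((s_2\star\cdots\star s_n)o\bigr)$, and passing to the limit we get
\[
\nu=\sum_{s\in S}p_s\,(\tau_s)_*\nu.
\]

For the last statement we may replace $E$ with $v\m E$, and assume $v=1$. The set $\tau_s\m E$ is the disjoint union of $E$ and $sE$ if $s\in D$, and is empty otherwise. This yields~\eqref{e:rel}. If $D$ were equal to $S$, then some chamber $wP$ would lie beyond all walls of $P$. We would have $\ell(sw)<\ell(w)$ for every $s$, which is impossible.
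\end{proof}

Note that $\nu_v$ is the limit distribution of the walk $vu_no$, which starts from $vo$ and crosses no wall twice.

\section{Magnifying the limit distribution}\label{s:flat}

Our first lemma is the main step. The idea that only finitely many walls matter at a given place is in the spirit of the automaton of Brink and Howlett~\cite{brinkhowlett}, although we do not need their theorem.

\begin{lemma}\label{l:rank}
Let $\xi\in S^d$. There exist an open neighborhood $V$ of $\xi$ in the closed ball, and a nonempty open set $U\subset S^d$ with $\xi\notin\overline U$, such that the restrictions
\[
\set{\nu_w|_U: w\in W,\ wo\in V}
\]
span a finite-dimensional space of signed measures.
\end{lemma}
\begin{proof}
Let $\delta=1/10$; small and large will refer to this $\delta$. Take for $V$ the set of points at euclidean distance less than $\delta$ from $\xi$. Take for $U$ an open cap that lies within $\delta$ of the antipode $-\xi$, and misses the ideal boundaries of the finitely many large walls.

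The hyperbolic distance between $vo$ and $vso$ does not depend on $v$. Hence there is a finite set $C\subset W$ such that
\[
\ell(v)>N(\delta)\quad\text{and}\quad\abs{vo-vso}<\delta,\qquad\text{for all $v\notin C$ and $s\in S$}.
\]
Let $\Ecal$ be the span of $\set{\nu_c|_U:c\in C}$. We fix $w$ with $wo\in V$, and show that $\nu_w|_U\in\Ecal$.

Let $\Gcal$ be the set of all $v\in W$ such that every small wall separating $vo$ from $o$ also separates $wo$ from $o$; of course $w\in\Gcal$. We prove that $\nu_v|_U\in\Ecal$ for every $v\in\Gcal$, by induction on
\begin{align*}
f(v)={}&\#\set{\text{small walls separating $vo$ from $o$}}\\
&+\#\set{\text{large walls separating $vo$ from $U$}}.
\end{align*}
There is nothing to prove if $v\in C$, so let $v\in\Gcal\setminus C$. By~\eqref{e:small} and the definition of~$\Gcal$, there is a small wall separating both $vo$ and $wo$ from $o$. Therefore $\abs{vo-\xi}<2\delta$.

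Consider a wall $H=vH_s$ of $vP$. If $H$ is large, then $U$ lies strictly on one side of it, by construction. If $H$ is small, then $H^+$ contains one of $vo,vso$, and thus lies within $4\delta$ of $\xi$. In this case $U$ lies strictly on the same side as $o$. We can then apply Lemma~\ref{l:stat} to all nonempty Borel subsets of $U$, with the same set $D\ne S$. It shows that $\nu_v|_U$ is a linear combination, possibly empty, of the measures $\nu_{vs}|_U$ with $s\in D$.

Let $s\in D$, and let again $H=vH_s$. If $H$ is small, it separates $vo$ from $o$, and in passing from $v$ to $vs$ the first set in the definition of $f$ loses the element $H$. If $H$ is large, the second set loses the element $H$. In either case nothing else changes, so that $vs\in\Gcal$ and $f(vs)=f(v)-1$. This completes the induction.
\end{proof}

If $P$ is not compact we also need to look inside the cusps. Place an ideal vertex of $P$ at $\infty$ in the halfspace model $\Rbb^d\times\Rbb_{>0}$. We write $\bar z$ for the vertical projection of $z$ to $\Rbb^d$, and $B(x,r)$ for open balls in $\Rbb^d$. We recall that the projection of $P$ is bounded, and that there is a height $T$ above which there are no points of $Wo$ and no walls other than vertical ones~\cite{ratcliffe}.

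\begin{lemma}\label{l:cusp}
In this setting there is $K>0$ such that the following statements hold for every $w\in W$.
\begin{itemize}
\item[(i)] $\nu_w(\set{\infty})=0$.
\item[(ii)] If $r>4K$ and the projection of $wo$ is not in $B(x,3r)$, then
\[
\nu_w\bigl(B(x,r)\bigr)\le p\m(1-p)^{\floor{r/(2K)}}\,\nu_w\bigl(B(x,3r)\bigr).
\]
\end{itemize}
\end{lemma}
\begin{proof}
The nonvertical walls are hemispheres of radius at most $T$. The points $vo$ and $vso$ have bounded height and bounded hyperbolic distance. We can thus choose $K\ge2T$ exceeding their euclidean distance, for all $v$ and $s$. Let $z_n=wu_no$.

\smallskip
\noindent\emph{Claim.} If $\abs{\bar z_n-\bar z_0}>2K$, then there is a letter $s$, depending only on $u_n$, such that $s_{n+1}=s$ forces the limit of the walk to be within $2K$ of $\bar z_n$.

\smallskip
\noindent\emph{Proof of Claim.} The chamber containing $z_n$ has finite volume, so it has a nonvertical wall $H=wu_nH_s$. Either $z_n$ or its mirror image lies under $H$. Hence the region under $H$ projects within $2K$ of $\bar z_n$, and does not contain $z_0$. If $s_{n+1}=s$, then $z_{n+1}$ lies under $H$, whether or not $z_n$ did. The walk remains there forever, and the claim follows.

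\smallskip
We call the letter in the claim the \newword{trap} at time $n$. Given the past, it is chosen with probability at least $p$.

(i) If $z_n\to\infty$ then $\abs{\bar z_n}\to\infty$, because heights are bounded. From some time on there is always a trap, and it is always avoided. This has probability zero.

(ii) Let $\sigma$ be the first time such that $\abs{\bar z_\sigma-x}\le2r$, and let $A$ be the event $\sigma<\infty$. Put $J=\floor{r/(2K)}$. On $A$, for $\sigma\le n<\sigma+J$, we have
\[
3r/2\le\abs{\bar z_n-x}\le5r/2.
\]
Since $r/2>2K$, there is a trap at each of these times, and choosing it sends the limit into $B(x,3r)\setminus B(x,r)$. Looking at time $\sigma$ we get $\nu_w(B(x,3r))\ge p\,\Pbb(A)$. On the other hand, the limit can be in $B(x,r)$ only if $A$ occurs and all $J$ traps are avoided. Hence $\nu_w(B(x,r))\le(1-p)^J\,\Pbb(A)$.
\end{proof}

For $\eta\in S^d$, let $\lambda_\eta$ be the measure on $S^d\setminus\set{\eta}$ having density $\abs{y-\eta}^{-2d}$ with respect to the round measure. Up to a constant factor, this is the Lebesgue measure of $\Rbb^d$ in any halfspace model in which $\eta=\infty$. In particular $g_*\lambda_\eta$ is a positive multiple of $\lambda_{g\eta}$, for every isometry $g$.

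\begin{definition}\label{d:flat}
A sequence $(g_k)$ of isometries of $\Hbb^{d+1}$ is \newword{flat}, with \newword{pole} $\eta\in S^d$ and \newword{window} a nonempty open set $\Omega\subseteq S^d\setminus\set{\eta}$, if $g_ko\to\eta$ and there are numbers $a_k>0$ such that
\[
a_k\,(g_k)_*\nu\to\lambda_\eta\quad\text{vaguely on $\Omega$},
\]
that is, against all continuous functions with compact support in $\Omega$.
\end{definition}

\begin{theorem}\label{t:flat}
There are no flat sequences.
\end{theorem}
\begin{proof}
Suppose that $(g_k)$ is flat, with pole $\eta$ and window $\Omega$. We first observe that, if the isometries $h_k$ converge to $h$, then $(h_kg_k)$ is flat with pole $h\eta$ and window $h\Omega$. Indeed, let $\phi$ be a test function on $h\Omega$. Then $\phi\circ h_k\to\phi\circ h$ uniformly, and the supports eventually lie in a fixed compact subset of $\Omega$, on which the measures $a_k(g_k)_*\nu$ have bounded mass.

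Choose $w_k\in W$ such that $z_k=w_kg_k\m o$ belongs to $P$. Passing to a subsequence, either $z_k$ is bounded or it tends to an ideal vertex of $P$.

\smallskip
\noindent\emph{Case 1.} The sequence $z_k$ is bounded. Along a subsequence $w_kg_k\m$ converges, and so $(w_k)$ is flat; we use $\eta$ and $\Omega$ for its pole and window. Choose a loxodromic $h\in W$ whose attracting fixed point is in $\Omega$, and whose repelling fixed point $\xi$ is different from $\eta$. Since $\eta\notin\Omega$, the points $\eta_j=h^{-j}\eta$ are pairwise distinct and tend to~$\xi$.

Apply Lemma~\ref{l:rank} to $\xi$, obtaining sets $U,V$ and a finite-dimensional space $\Ecal$. For all large $j$ we have $\eta_j\in V$ and $U\subseteq h^{-j}\Omega$. Fix such a $j$. The sequence $(h^{-j}w_k)_k$ is flat with pole $\eta_j$ and window $h^{-j}\Omega$, and $h^{-j}w_ko\in V$ for large $k$. Thus $\lambda_{\eta_j}|_U$ is a vague limit of elements of $\Ecal$. A finite-dimensional subspace of a Hausdorff topological vector space is closed, and therefore $\lambda_{\eta_j}|_U\in\Ecal$.

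As this holds for infinitely many $j$, there is a nontrivial finite relation
\[
\sum_jb_j\abs{y-\eta_j}^{-2d}=0\qquad(y\in U).
\]
Clearing denominators, the polynomial $\sum_jb_j\prod_{i\ne j}\abs{y-\eta_i}^{2d}$ vanishes on $U$. By analytic continuation it vanishes on $S^d$. Evaluating it at $\eta_j$ we obtain $b_j=0$ for each $j$, a contradiction.

\smallskip
\noindent\emph{Case 2.} The sequence $z_k$ tends to an ideal vertex, which we place at $\infty$. Then $z_k=(\bar z_k,t_k)$ with $t_k\to\infty$. Let $q_k$ be the similarity $z\mapsto\bigl(z-(\bar z_k,0)\bigr)/t_k$. All the isometries $q_kw_kg_k\m$ send $o$ to $(0,1)$, so they converge along a subsequence. Hence $(q_kw_k)$ is flat; we again use $\eta$ and $\Omega$ for its pole and window.

Choose a ball $B(x,4r)$ whose closure is contained in $\Omega\cap\Rbb^d$. The points $q_kw_ko$ have height at most $T/t_k$ and converge to $\eta\notin\Omega$. Their projections are thus eventually outside $B(x,3r)$. Applying Lemma~\ref{l:cusp}(ii) to $w_k$ and to the ball $q_k\m B(x,r)$, whose radius is $rt_k$, we get
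\[
\frac{(q_kw_k)_*\nu\bigl(B(x,r)\bigr)}{(q_kw_k)_*\nu\bigl(B(x,3r)\bigr)}\to0.
\]
But by flatness this ratio tends to $\lambda_\eta(B(x,r))/\lambda_\eta(B(x,3r))$, which is positive.
\end{proof}

\section{Dimension of the limit distribution}\label{s:dim}

Theorem~\ref{t:flat} says that $\nu$ is unevenly spread at every place and at every small scale. We add up these defects by the square root estimate that Bourgain used for harmonic measure~\cite{bourgain}.

\begin{theorem}\label{t:dim}
For every Coxeter polytope of finite volume in $\Hbb^{d+1}$, and every positive probability vector $(p_s)$, there is a Borel set $X\subset S^d$ of packing dimension less than $d$ such that $\nu(X)=1$. In particular, $\nu$ has Hausdorff dimension less than~$d$ and is singular with respect to the Lebesgue measure.
\end{theorem}
\begin{proof}
We work in any halfspace model, writing $\lambda$ for the Lebesgue measure on $\Rbb^d$. Dyadic cubes are taken half-open. Given such a cube $Q$, let $\mathcal{D}_k(Q)$ be its partition into $2^{kd}$ equal dyadic cubes. We claim that there is $k\ge2$ such that
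\begin{equation}\label{e:hell}
\sum_{Q'\in\mathcal{D}_k(Q)}\sqrt{\nu(Q')\lambda(Q')}\le\Bigl(1-\frac1k\Bigr)\sqrt{\nu(Q)\lambda(Q)}
\end{equation}
for every dyadic cube $Q$ of side at most $2^{-k}$.

Suppose not, and choose for each $k$ a cube $Q_k$ of side at most $2^{-k}$ that violates~\eqref{e:hell}; necessarily $\nu(Q_k)>0$. By the Cauchy--Schwarz inequality, any two probability vectors satisfy
\[
\sum_i\abs{x_i-y_i}\le2\Bigl(2-2\sum_i\sqrt{x_iy_i}\Bigr)^{1/2}.
\]
Hence
\[
\sum_{Q'\in\mathcal{D}_k(Q_k)}\Bigl\lvert\frac{\nu(Q')}{\nu(Q_k)}-2^{-kd}\Bigr\rvert\le2\sqrt{2/k}.
\]
Let $g_k$ be the composition of a translation and a dilation that sends $Q_k$ to $[0,1)^d$. The last inequality shows that $\nu(Q_k)\m(g_k)_*\nu\to\lambda$ vaguely on $(0,1)^d$. Moreover $g_ko\to\infty$, because $g_k$ multiplies heights by at least $2^k$. Thus $(g_k)$ is flat, contrary to Theorem~\ref{t:flat}.

Fix $k$ as in the claim, let $\theta=1-1/k$, and fix a dyadic cube $Q_0$ of side $2^{-k}$. Iterating~\eqref{e:hell} we obtain
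\[
\sum_{Q\in\mathcal{D}_{kj}(Q_0)}\sqrt{\nu(Q)\lambda(Q)}\le\theta^j.
\]
Call $Q\in\mathcal{D}_{kj}(Q_0)$ \newword{heavy} if $\nu(Q)>\theta^{-j}\lambda(Q)$. Every other cube of that generation satisfies $\nu(Q)\le\theta^{-j/2}\sqrt{\nu(Q)\lambda(Q)}$, so that these other cubes have total mass at most $\theta^{j/2}$. By the Borel--Cantelli lemma, $\nu$-almost every point of $Q_0$ lies in one of the sets
\[
X_J=\bigcap_{j\ge J}\ \bigcup\set{Q\in\mathcal{D}_{kj}(Q_0):Q\text{ is heavy}}.
\]
There are at most $\theta^j2^{kd(j+1)}$ heavy cubes in $\mathcal{D}_{kj}(Q_0)$, each of side $2^{-k(j+1)}$. Therefore $X_J$ has upper box dimension at most
\[
d-\frac{\log(1/\theta)}{k\log2}.
\]
We take for $X$ the union of $\set{\infty}$ and of the countably many sets $X_J$, as $J$ and $Q_0$ vary. Its packing dimension satisfies the same bound.
\end{proof}

\section{The interrobang function}\label{s:ib}

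From now on $P$ is the triangle $\set{-1/2\le\operatorname{Re}z\le0,\ \abs{z}\ge1}$ in the upper halfplane, so that $W=\PGL_2\Zbb$, and all three probabilities are $1/3$. The generators act on the real line by $x\mapsto-1-x$, $x\mapsto1/x$, $x\mapsto-x$. Their mirrors separate $o$ from the sets $x<-1/2$, $\abs{x}<1$, $x>0$, respectively. By Lemma~\ref{l:cusp}(i) the set $\Qbb\cup\set{\infty}$ is $\nu$-null, and we need not care about rational endpoints of intervals.

Consider the inverse branches of the Farey map,
\[
F_0(x)=\frac{x}{1+x},\qquad F_1(x)=\frac{1}{1+x}.
\]
The \newword{Farey intervals of level $n$} are the $2^n$ intervals $F_{i_1}\cdots F_{i_n}[0,1]$; they tile $[0,1]$. We set
\[
M_0=\frac14\begin{pmatrix}0&2\\0&1\end{pmatrix},\qquad
M_1=\frac14\begin{pmatrix}3&1\\1&0\end{pmatrix},\qquad
\rho=\frac{3+\sqrt{13}}{8}.
\]
The connection between $\nu$ and $\ib$ is due to Defant and Lee~\cite[Theorem~8.1]{defantlee}. We need it in a matrix form, which we derive from Lemma~\ref{l:stat}.

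\begin{lemma}\label{l:matrix}
For a Borel set $E\subseteq[0,1]$, let $\beta(E)=\nu(1/E)$. Then
\begin{equation}\label{e:matrix}
\begin{pmatrix}\nu(F_iE)\\\beta(F_iE)\end{pmatrix}
=M_i\begin{pmatrix}\nu(E)\\\beta(E)\end{pmatrix}\quad(i=0,1),
\qquad
\begin{pmatrix}\nu[0,1]\\\beta[0,1]\end{pmatrix}=\frac18\begin{pmatrix}3\\1\end{pmatrix}.
\end{equation}
Every Farey interval $I$ of level $n$ satisfies $0<\nu(I)\le\rho^n$, and $\ib(x)=\nu[0,x]$ for every $x\in[0,1]$.
\end{lemma}
\begin{proof}
For $v=1$ the relations~\eqref{e:rel} read
\begin{align}
2\nu(E)&=\nu(-E), &&E\subseteq(1,\infty);\label{e:r1}\\
\nu(E)&=\nu(1/E)+\nu(-E), &&E\subseteq(0,1);\label{e:r2}\\
2\nu(E)&=\nu(1/E), &&E\subseteq(-1/2,0);\label{e:r3}\\
\nu(E)&=\nu(-1-E)+\nu(1/E), &&E\subseteq(-1,-1/2);\label{e:r4}\\
2\nu(E)&=\nu(-1-E), &&E\subseteq(-\infty,-1).\label{e:r5}
\end{align}
By~\eqref{e:r1} and~\eqref{e:r5} we have $\nu(E+1)=\nu(E)/4$ for $E\subseteq(0,\infty)$. Since $1/F_0(x)=1+1/x$ and $1/F_1(x)=1+x$, this gives the second rows of $M_0$ and $M_1$.

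By~\eqref{e:r1}, $\nu(-1/E)=2\beta(E)$ for $E\subseteq(0,1)$. Then~\eqref{e:r3} yields $\nu(-E)=\beta(E)$ for $E\subseteq(0,1/2)$, and~\eqref{e:r4} yields $\nu(-E)=\beta(1-E)+2\beta(E)$ for $E\subseteq(1/2,1)$. Substituting in~\eqref{e:r2},
\begin{equation}\label{e:nubeta}
\nu(E)=\begin{cases}
2\beta(E),&\text{if $E\subseteq[0,1/2]$};\\
3\beta(E)+\beta(1-E),&\text{if $E\subseteq[1/2,1]$}.
\end{cases}
\end{equation}
As $1-F_1=F_0$, this gives the first rows.

Let $b=\beta[0,1]$. Adding the second rows for $E=[0,1]$ we get $\nu[0,1]=3b$. By~\eqref{e:r1} and~\eqref{e:r2}, the intervals $(-\infty,-1)$, $(-1,0)$, $(0,1)$, $(1,\infty)$ have masses $2b,2b,3b,b$. Hence $b=1/8$ and $\nu(0,\infty)=1/2$.

The matrices $M_0,M_1$ send strictly positive vectors to strictly positive vectors, and their euclidean operator norms are $\sqrt5/4<\rho$ and $\rho$. The bounds on $\nu(I)$ follow. They imply that $\nu$ has no atoms in $[0,1]$ and charges every subinterval, so $\Phi(x)=\nu[0,x]$ is continuous and strictly increasing.

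For $0<x\le1/2$ and $n=\floor{1/x}$, \eqref{e:nubeta} gives
\[
\Phi(x)=2\nu[1/x,\infty)=2\cdot4^{-n}\bigl(1/2-\Phi(1/x-n)\bigr).
\]
For $1/2<x\le1$ it gives
\[
\tfrac38-\Phi(x)=3\nu[1,1/x]+\beta[0,1-x]=\tfrac34\Phi(1/x-1)+\tfrac12\Phi(1-x).
\]
So $\Phi$ satisfies~\eqref{e:def}. By induction on denominators that recursion determines all values at rational points, and we conclude that $\Phi=\ib$.
\end{proof}

We can now prove~\cite[Conjecture~7.14]{defantlee}.

\begin{theorem}\label{t:sing}
At no point does $\ib$ have a finite nonzero derivative, even a one-sided one. In particular, $\ib'=0$ almost everywhere.
\end{theorem}
\begin{proof}
Suppose that $\ib$ has right derivative $c\in(0,\infty)$ at $x$, and let $g_k(z)=k(z-x)$. For $0<a<b<1$ we have
\[
\frac kc\,(g_k)_*\nu\,[a,b]=\frac kc\bigl(\ib(x+b/k)-\ib(x+a/k)\bigr)\to b-a.
\]
Since $g_ko\to\infty$, the sequence $(g_k)$ is flat with window $(0,1)$, which contradicts Theorem~\ref{t:flat}. For the left derivative we use the window $(-1,0)$. The second statement follows because a monotone function has a finite derivative almost everywhere.
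\end{proof}

As in~\cite{salem} and~\cite{panti}, the H\"older exponent results from comparing the masses of cylinders with their lengths. Here both are governed by products of matrices, and the same word is extremal for the two.

\begin{theorem}\label{t:holder}
Let $\varphi=(1+\sqrt5)/2$. The function $\ib$ is H\"older continuous of exponent
\[
\alpha=\frac{\log(1/\rho)}{2\log\varphi}=\frac{\log(2\sqrt{13}-6)}{2\log\varphi},
\]
and of no greater exponent.
\end{theorem}
\begin{proof}
The unimodular matrices inducing $F_0$ and $F_1$ both have euclidean operator norm $\varphi$. A Farey interval of level $n$ has length $1/(q(q+q'))$, where $(q',q)$ is the second row of a product of $n$ such matrices. Its length is therefore at least $\varphi^{-2n}/2$.

Let $0<x'-x\le1/2$, and choose $n\ge0$ such that $\varphi^{-2n-2}<2(x'-x)\le\varphi^{-2n}$. Then $[x,x']$ is covered by at most two Farey intervals of level $n$. By Lemma~\ref{l:matrix},
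\[
\ib(x')-\ib(x)\le2\rho^n=2\varphi^{-2n\alpha}\le2(2\varphi^2)^\alpha(x'-x)^\alpha.
\]
The resulting bound is trivially true for $x'-x>1/2$ as well.

Conversely, the matrices of $F_1$ and $M_1$ are primitive, with leading eigenvalues $\varphi$ and $\rho$. Thus $F_1^n[0,1]$ has length comparable to $\varphi^{-2n}$ and, by~\eqref{e:matrix}, mass comparable to $\rho^n$. This excludes every exponent greater than $\alpha$.
\end{proof}

\section{Dyadic values}\label{s:dyadic}

The matrix $M_0$ has rank one. As a consequence, $\ib$ linearizes the first return of the Farey map to $[0,1/2]$, and this lets us compute denominators exactly.

Let $\psi$ be the restriction of $16\,\ib$ to $[0,1/2]$, so that $\psi(1/2)=1$. For $k\ge0$, let $G_k=F_0F_1^k$. We define integers $c_k$ and $e_k$ by
\[
c_0=1,\quad c_1=2,\quad c_{k+2}=3c_{k+1}+c_k,\qquad e_k=2k+2-v_2(c_k),
\]
where $v_2$ is the $2$-adic valuation. Modulo $8$ the sequence $c_k$ is periodic, with period
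\[
1,\,2,\,7,\,7,\,4,\,3,\,5,\,2,\,3,\,3,\,4,\,7.
\]
Hence $v_2(c_k)$ is periodic with period $0,1,0,0,2,0$, and
\begin{equation}\label{e:ek}
(e_0,\ldots,e_5)=(2,3,6,8,8,12),\qquad e_{k+6}=e_k+12,\qquad e_k\ge2k.
\end{equation}

\begin{lemma}\label{l:denom}
Every rational $x\in(0,1/2]$ can be uniquely written as
\[
x=G_{k_1}\cdots G_{k_n}(1/2),
\]
with $n\ge0$ and $k_1,\ldots,k_n\ge0$. In lowest terms, $\psi(x)$ has denominator $2^{e_{k_1}+\cdots+e_{k_n}}$.
\end{lemma}
\begin{proof}
Let $x_k=G_k(0)$; this is the sequence $0,1/2,1/3,2/5,3/8,\ldots$. Its terms of even index increase to $\varphi^{-2}$, and those of odd index decrease to the same limit. Since $F_1^2(0)=1/2$, we have $G_k(1/2)=x_{k+2}$. The half-open intervals $G_k(0,1/2]$ thus partition $(0,1/2)\setminus\set{\varphi^{-2}}$. Both $F_0$ and $F_1$ strictly increase the denominator of a positive rational, and the first statement follows by induction on the denominator of $x$.

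Let $E\subseteq[0,1/2]$. By~\eqref{e:nubeta} the vector $(\nu(E),\beta(E))$ equals $(2,1)\,\nu(E)/2$. The matrix $(4M_1)^k$ sends $(2,1)$ to $(c_{k+1},c_k)$, so~\eqref{e:matrix} gives $\nu(G_kE)=c_k4^{-k-1}\nu(E)$. As $G_k$ preserves orientation precisely for $k$ even, we obtain
\begin{equation}\label{e:affine}
\psi(G_kx)=\psi(x_k)+(-1)^k\frac{c_k}{4^{k+1}}\,\psi(x)\qquad(0\le x\le1/2).
\end{equation}
We have $\psi(x_0)=0$ and $\psi(x_1)=1$. Taking $x=1/2$ in~\eqref{e:affine} expresses $\psi(x_{k+2})$ in terms of $\psi(x_k)$, and shows inductively that $4^{k-1}\psi(x_k)\in\Zbb$ for every $k$.

Assume now that $\psi(x)$ is dyadic with $v_2(\psi(x))\le0$, as is the case for $x=1/2$. The first summand in~\eqref{e:affine} has valuation at least $2-2k$. The second has valuation $v_2(\psi(x))-e_k$, which is at most $-2k$ by~\eqref{e:ek}. There is thus no cancellation: $\psi(G_kx)$ is dyadic of valuation $v_2(\psi(x))-e_k$. The second statement follows by induction on~$n$.
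\end{proof}

Our last theorem contains~\cite[Conjecture~7.16]{defantlee}.

\begin{theorem}\label{t:count}
Let $r_N$ be the number of dyadic rationals $y\in(0,3/8]$, of denominator $2^N$ in lowest terms, such that $\ib\m(y)$ is rational. Then
\begin{equation}\label{e:gf}
\sum_{N\ge0}r_Nt^N=\frac{t(1-t^2)(t^2+t^3+t^6+2t^8+t^{12})}{1-t^2-t^3-t^6-2t^8-2t^{12}}.
\end{equation}
Hence $r_N\sim C\gamma^N$ for some $C>0$, where $\gamma=1.4649\ldots$ is the reciprocal of the positive root of the denominator. The numbers $\ib\m(1/4)$ and $\ib\m(1/8)$ are irrational.
\end{theorem}
\begin{proof}
By~\eqref{e:ek},
\[
e(t):=\sum_{k\ge0}t^{e_k}=\frac{t^2+t^3+t^6+2t^8+t^{12}}{1-t^{12}}.
\]
Give a rational $x'\in(0,1/2)$ the weight $t^N$ if $\psi(x')$ has denominator $2^N$. By Lemma~\ref{l:denom} these rationals correspond to the nonempty words $k_1\ldots k_n$, and have total weight $e/(1-e)$. Those in $(0,1/3)=G_0(0,1/2)$ have total weight $t^2e/(1-e)$. So the rationals in $[1/3,1/2)$ have total weight $(1-t^2)e/(1-e)$.

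The map $x\mapsto x'=1/(2+x)$ is a bijection from the rationals in $(0,1]$ to those in $[1/3,1/2)$. By~\eqref{e:def}, and by continuity at $x=1$,
\[
\ib(x)=\frac{1-\psi(x')}{2}.
\]
Since $\psi(x')$ is not an integer, the denominator of $\ib(x)$ is twice that of $\psi(x')$. As $\ib$ is injective, the left-hand side of~\eqref{e:gf} equals $t(1-t^2)e/(1-e)$, which is the right-hand side.

The polynomial $t^2+t^3+t^6+2t^8+2t^{12}$ has nonnegative coefficients and involves the coprime exponents $2$ and $3$. It takes the value $1$ at a unique positive point $t_0=0.6826\ldots$, with nonzero derivative, and at no other point of the disk $\abs{t}\le t_0$. The numerator in~\eqref{e:gf} is positive at $t_0$, and the asymptotic formula follows.

Finally, \eqref{e:gf} gives $r_2=0$ and $r_3=1$. The only value of denominator $8$ at a rational point is then $\ib(1)=3/8$, and there is none of denominator $4$.
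\end{proof}

For $N\ge4$ the interval $(0,3/8]$ contains $3\cdot2^{N-4}$ dyadics of denominator $2^N$. The proportion of those having rational preimage thus decays like $(\gamma/2)^N$.

\begin{example}
The series~\eqref{e:gf} begins with $t^3+t^4+t^6+2t^7+t^8+5t^9$. The eleven corresponding points can be checked directly against~\eqref{e:def}:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccccccccc}
x&1&\frac12&\frac13&\frac25&\frac23&\frac14&\frac27&\frac37&\frac35&\frac58&\frac34\\
\hline
\ib(x)&\frac38&\frac1{16}&\frac1{64}&\frac7{128}&\frac{41}{128}&\frac1{256}&
\frac7{512}&\frac{31}{512}&\frac{55}{512}&\frac{145}{512}&\frac{185}{512}
\end{array}
\]
Each of the remaining $181$ multiples of $1/512$ in $(0,3/8]$ has an irrational preimage.
\end{example}

\end{document}
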